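# Feynman's inverse problem for nonlinear water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feynman asked whether an insect floating in a swimming pool could work out, from the waves that reach it, what is going on in the rest of the pool. Kirkeby answered this for linearized waves in a rectangular pool. We treat the full three-dimensional irrotational free boundary Euler equations, with or without surface tension. The waves may be large or overturning, and the pool may have any shape. The height and the surface velocity on an arbitrarily small patch determine every wave. The height alone determines every motion that starts from calm water, together with the forces that caused it. If the initial state is unknown, the height and its first two time derivatives at one instant determine every sufficiently choppy wave. This is a nonlinear effect, which fails for the linearized equations. In the rectangular pool we show that such instantaneous data determine generic smooth waves and almost every Gaussian sea, and we prove logarithmic stability.

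## 1. Introduction

In the BBC series *Fun to Imagine*, Richard Feynman describes a pool that has been stirred up by many divers. He wonders whether an insect, feeling nothing but the bumps of the surface, could figure out "who jumped in where and when". Kirkeby [12] turned this into an inverse problem and solved it for the linearized gravity-capillary equations in a rectangular pool. There, the height and the horizontal velocity on any open patch, over any time interval, determine the initial disturbance. Nonlinear models were left open.

A pool full of divers is far from the linear regime, and two new difficulties appear.

- Two candidate solutions occupy different, unknown domains. Their difference is not a wave, so it is not enough to show that a wave at rest on a patch is at rest everywhere.
- The height does not locally determine the velocity. On a prescribed moving surface, Bernoulli's law is a Hamilton–Jacobi equation with a free initial datum (compare John [10]). So an insect that only feels the bumps lacks Cauchy data for the flow beneath it.

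In this paper we resolve the first difficulty for all waves (Theorem 4.1). We resolve the second in Feynman's own scenario, where unknown divers disturb a calm pool (Theorem 4.3). We also resolve it for unknown initial states that are choppy, and we show that typical states are determined by their height (Theorem 4.5). Stability is the subject of Theorem 4.7. No result requires small amplitude or a geometric condition on the patch.

The closest earlier work is the following. For the nonlinear equations, Kirkeby [13] shows that a wave which is flat and at rest on an open set vanishes, and attributes the first such proof to Kenig, Ponce and Vega [11]. The control results [1, 20] rest on observability estimates for small waves, under a geometric control condition in three dimensions. Fontelos, Lecaros, López and Ortega [7] and Lamsahel and Rosier [15] recover the bottom from the height and the surface potential. Like them, we continue a difference of potentials into the common part of two domains. Steady waves have been recovered from the pressure on the bed [5, 17]. To our knowledge, no earlier result determines a general unsteady nonlinear wave from data on a small patch.

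Reading currents from the Doppler shift of short waves is a standard technique in oceanography [18, 19], and Theorem 4.5 is an exact, nonlinear version of that idea. That nonlinearity can help in an inverse problem is known from a different setting [14].

## 2. Mathematical model

### 2.1. The forward problem

Write $x=(X,z)$ with $X=(x_1,x_2)$. The pool is an open set $\mathcal P\subset\mathbb R^3$, containing both water and air. The water occupies $\Omega(t)\subset\mathcal P$, and its free surface is $\Sigma(t)=\partial\Omega(t)\cap\mathcal P$. The velocity $u$ and the pressure $p$ satisfy

$$
\partial_tu+(u\cdot\nabla)u+\nabla p=-ge_z,\qquad \nabla\cdot u=0,\qquad \nabla\times u=0\quad\text{in }\Omega(t), \tag{2.1}
$$

$$
p=S\kappa\quad\text{on }\Sigma(t),\qquad \Sigma(t)\text{ moves with the fluid}. \tag{2.2}
$$

Here $g>0$ is gravity, $S\ge0$ is the surface tension divided by the density, and $\kappa$ is the sum of the principal curvatures. For water below a graph $z=\eta(X)$,

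$$
\kappa=-\nabla\cdot \mathcal T(\nabla\eta),\qquad \mathcal T(\xi)=\xi/\sqrt{1+|\xi|^2}.
$$

Most of our results concern a solution at one instant.

**Definition 2.1.** A *state* is a triple $(\Omega,u,p)$ with the following properties.

- The set $\Omega\subset\mathcal P$ is open and connected.
- The set $\Sigma=\partial\Omega\cap\mathcal P$ is a connected embedded $C^2$ surface, with $\Omega$ locally on one side.
- The functions $u,p\in C^1(\Omega\cup\Sigma)$ satisfy $\nabla\cdot u=0$, $\nabla\times u=0$ and $\Delta p=-|\nabla u|^2$ in $\Omega$, and $p=S\kappa$ on $\Sigma$.
- If $S=0$, then $\nabla p\neq0$ on $\Sigma$.

The last requirement follows from the Taylor sign condition. We impose nothing at the walls or the contact line.

The *rectangular pool* of [12] is $\mathcal P=(0,L)\times(0,W)\times(-H,\infty)$. Reflecting in the walls, we use functions on the torus $\mathbb T=\mathbb R^2/(2L\mathbb Z\times2W\mathbb Z)$ that are even in $x_1$ and in $x_2$. Take such functions $\eta\in C^{3,\alpha}$, with $\eta>-H$, and $v\in C^{1,\alpha}$, with mean zero. Put $N=(-\nabla\eta,1)$ and define $u=\nabla\phi$ and $p$ in $\{-H<z<\eta\}$ by

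$$
\begin{aligned}
&\Delta\phi=0, && N\cdot\nabla\phi|_{z=\eta}=v, && \partial_z\phi|_{z=-H}=0,\\
&\Delta p=-|\nabla u|^2, && p|_{z=\eta}=S\kappa, && \partial_zp|_{z=-H}=-g .
\end{aligned}
$$

This is a state, which we denote by $(\eta,v)$. If $S=0$, the maximum principle and Hopf's lemma give $p>0$ below $\Sigma$ and $\partial_zp<0$ on $\Sigma$.

For $7/2<s\le\infty$, let $\mathcal X^s$ be the set of these states with $(\eta,v)\in H^{s+1/2}\times H^{s-1}$. This is the usual phase space, with the surface potential replaced by its image $v$ under the Dirichlet-to-Neumann operator. For the local Cauchy theory, see [2, 3, 16].

### 2.2. Measurements

Let $\Gamma_M\subset\mathbb R^2$ be an arbitrary open disc. We assume that the insect sits on a piece of surface which is a graph over $\Gamma_M$. Precisely, for some $\delta>0$ the slab $\{X\in\Gamma_M,\ |z-\eta(X)|<\delta\}$ lies in $\mathcal P$ and meets $\Omega$ in the *layer*

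$$
\Lambda=\{X\in\Gamma_M,\ -\delta<z-\eta(X)<0\}.
$$

Elsewhere the surface need not be a graph. Let $V$ be the horizontal part of $u$ on $z=\eta$, and define on $\Gamma_M$

$$
v=N\cdot u,\qquad a=-2V\cdot\nabla v-\nabla^2\eta(V,V)-N\cdot\nabla p-g. \tag{2.3}
$$

Along a classical solution, $v=\partial_t\eta$ and $a=\partial_t^2\eta$. Indeed, a surface particle satisfies $z(t)=\eta(X(t),t)$. Differentiating twice gives

$$
N\cdot\ddot x=\partial_t^2\eta+2V\cdot\nabla\partial_t\eta+\nabla^2\eta(V,V),
$$

and $\ddot x=-\nabla p-ge_z$. We call

$$
\mathcal M=(\eta,v,a)|_{\Gamma_M}
$$

the *snapshot* of the state. It is known once the height has been recorded on $\Gamma_M$ for an arbitrarily short time.

## 3. Analysis of the water wave model

### 3.1. Preliminaries

Throughout, $k\ge1$ is an integer and $0<\alpha<1$. In any state, $u$ and $p+\frac12|u|^2$ are harmonic, so $u$ and $p$ are real analytic in $\Omega$.

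We use Schauder theory for the Dirichlet and oblique derivative problems [9, Ch. 6]. We also use interpolation: on bounded subsets of $C^{l,\alpha}$, one has $\|f\|_{C^{l,\alpha/2}}\le C\|f\|_{L^2}^\gamma$ for some $\gamma>0$. Finally, we need two results of Alessandrini, Rondi, Rosset and Vessella [4, Theorems 1.9 and 5.1].

**(E1)** Let $D$ be a bounded Lipschitz domain and $\Gamma$ an open Lipschitz portion of $\partial D$. Suppose that $h$ is harmonic in $D$, that $\|h\|_{H^1(D)}\le M$, and that
$$\|h\|_{H^{1/2}(\Gamma)}+\|\partial_\nu h\|_{H^{-1/2}(\Gamma)}\le\varepsilon<1/2.$$
Then $\|h\|_{L^2(D)}\le C|\log\varepsilon|^{-\mu}$. The constants $C,\mu>0$ depend only on $M$, the Lipschitz character and volume of $D$, and the size of $\Gamma$.

**(E2)** Let $B\subset D'\Subset D$ be discs. Let $A$ be symmetric, Lipschitz and uniformly elliptic, and let $c$ be bounded. If $\nabla\cdot(A\nabla\zeta)+c\zeta=f$ in $D$ and $\|\zeta\|_{L^2(D)}+\|f\|_{L^2(D)}\le M$, then
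$$\|\zeta\|_{L^2(D')}\le C\big(\|\zeta\|_{L^2(B)}+\|f\|_{L^2(D)}\big)^\gamma.$$
The constants $C,\gamma>0$ depend only on $M$, the discs and the bounds on the coefficients. In particular, if $f=0$ and $\zeta$ vanishes on an open set, then $\zeta=0$.

**Lemma 3.1.** *Let $w$ be a divergence-free and curl-free field in $\Lambda$ which is continuous up to the graph. If $w$ vanishes on an open part of the graph, then $w=0$ in $\Lambda$.*

*Proof.* Extend $w$ by zero across that part. The extension is divergence-free and curl-free in the sense of distributions, so it is harmonic. It vanishes on an open set. ∎

### 3.2. Two surfaces in one pressure field

Suppose that inside a cylinder, in some Cartesian coordinates $(X,z)$, two states occupy the regions $z<f_1(X)$ and $z<f_2(X)$. Put $\zeta=f_1-f_2$ and $f_-=\min(f_1,f_2)$.

Let $c(X)$ be the mean of $\partial_zp_j$ over the vertical segment between the graphs, where $j$ is the index of the upper graph. Where $\zeta=0$, put $c=\partial_zp_1$. Finally, let
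$$A=\int_0^1D\mathcal T(\nabla f_2+\tau\nabla\zeta)\,d\tau.$$
This matrix is symmetric, and it is locally Lipschitz and uniformly elliptic.

**Lemma 3.2.** *We have*

$$
S\,\nabla\cdot(A\nabla\zeta)+c\,\zeta=-(p_1-p_2)(X,f_-(X)). \tag{3.1}
$$

*Proof.* The boundary condition gives
$$p_1(X,f_1)-p_2(X,f_2)=S(\kappa_1-\kappa_2)=-S\nabla\cdot(A\nabla\zeta).$$
Integrating $\partial_zp_j$ from the lower graph to the upper one shows that the left side equals $c\zeta+(p_1-p_2)(X,f_-)$. ∎

Only the pressure of the upper state is used between the graphs. Thus neither state has to be extended beyond its own domain.

### 3.3. The Doppler identity

For two states, write $Y=V_2-V_1$ and $\bar V=\frac12(V_1+V_2)$. If their snapshots agree, subtracting (2.3) gives

$$
Y\cdot\nabla v+\nabla^2\eta(\bar V,Y)=\tfrac12N\cdot\nabla(p_1-p_2). \tag{3.2}
$$

The right side turns out to have one more derivative than the individual terms on the left. To use this, define for a unit vector $e\in\mathbb R^2$ and a vector $b\in\mathbb R^2$

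$$
F_{e,b}=\partial_e^k\,(v+b\cdot\nabla\eta).
$$

Note that $v+b\cdot\nabla\eta$ is the rate of change of the height seen by an observer drifting with velocity $b$.

**Lemma 3.3.** *On a disc centered at $X_0$, suppose that*
$$Y\cdot\nabla v+\nabla^2\eta(\bar V,Y)=R+r,$$
*where $\|\eta\|_{C^{k+1,\alpha}}$ and the $C^{k,\alpha}$ norms of $v,Y,\bar V,R$ are at most $M$. Write $Y(X_0)=|Y(X_0)|e$ and $b=\bar V(X_0)$. Then, on this disc,*

$$
|Y(X_0)|\,|F_{e,b}(X)-F_{e,b}(X_0)|\le C(k,M)\big(|X-X_0|+\|r\|_{C^{k-1}}\big). \tag{3.3}
$$

*Proof.* Apply $\partial_e^{k-1}$ to the equation. The term $\partial_e^{k-1}R$ is bounded in $C^1$. So is every Leibniz term in which a derivative falls on $Y$ or $\bar V$. Hence

$$
G=Y\cdot\nabla\partial_e^{k-1}v+(\nabla^2\partial_e^{k-1}\eta)(\bar V,Y)
$$

differs from $\partial_e^{k-1}r$ by a function with Lipschitz constant at most $C$. Freezing the Lipschitz coefficients $Y,\bar V$ at $X_0$ gives
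$$G(X)=|Y(X_0)|F_{e,b}(X)+O(|X-X_0|),$$
and (3.3) follows. ∎

**Proposition 3.4.** *Let two states have the same snapshot on $B(X_0,\rho)$, with $\|\eta\|_{C^{k+1,\alpha}}+\|v\|_{C^{k,\alpha}}\le M$ there. Suppose that both contain the layer of thickness $\rho$ beneath the graph over this disc, and that $|u_j|+|p_j|\le M$ in that layer. Then (3.3) holds on $B(X_0,\rho/2)$, with $r=0$ and $C=C(k,\alpha,\rho,M)$.*

*Proof.* In the layer, $u_j=\nabla\phi_j$, where $\phi_j$ is harmonic and can be chosen bounded by $C$. On the graph, $N\cdot\nabla\phi_j=v$. Local Schauder estimates bound $\phi_j$ in $C^{k+1,\alpha}$ up to the graph over a smaller disc. Hence $Y$ and $\bar V$ are bounded in $C^{k,\alpha}$.

The difference $q=p_1-p_2$ vanishes on the graph, because the curvatures agree. Moreover,
$$\Delta q=|\nabla u_2|^2-|\nabla u_1|^2$$
is bounded in $C^{k-1,\alpha}$. So $q$ is bounded in $C^{k+1,\alpha}$ up to the graph over $B(X_0,\rho/2)$. Apply Lemma 3.3 to (3.2), with $R=\frac12N\cdot\nabla q$. ∎

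## 4. The inverse problem

We study four problems:

1. Determination of an arbitrary wave from the height and the velocity.
2. Determination of the divers from the height alone.
3. Determination of a choppy wave from the height alone.
4. Stability.

### 4.1. Problem 1: Height and velocity on a small patch

**Theorem 4.1.** *Let $\mathcal P$ be any pool and let $S\ge0$. Two states with the same snapshot $\mathcal M$ and the same horizontal velocity $V$ on $\Gamma_M$ are equal.*

**Remark 4.2.** The data of [12] contain $(\mathcal M,V)$ at each instant, so this is the nonlinear counterpart of the main theorem there. Whenever the Cauchy problem has a unique solution, the past and the future of the wave are determined as well.

Irrotationality is necessary. A compactly supported steady Euler flow [8] can be hidden beneath a flat surface at rest.

*Proof of Theorem 4.1.* On the graph over $\Gamma_M$, both velocities equal $(V,\,v+V\cdot\nabla\eta)$. By Lemma 3.1, $u_1=u_2$ in $\Lambda$. Hence $q=p_1-p_2$ is harmonic in $\Lambda$. On the graph, $q=0$, and $N\cdot\nabla q=0$ by (3.2). Lemma 3.1 applied to $\nabla q$ now gives $q=0$ in $\Lambda$.

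Let $\mathcal C$ be the set of points of $\Sigma_1$ that have a neighborhood in which the two domains, velocities and pressures coincide. It is nonempty, and it is an open subset of both $\Sigma_1$ and $\Sigma_2$. We show that it is closed in $\Sigma_1$.

Let $x_*\in\Sigma_1$ be a limit of points of $\mathcal C$. Then $x_*\in\partial\Omega_2\cap\mathcal P=\Sigma_2$, and the two outer normals agree at $x_*$. Choose this normal as the $z$-direction. In a small cylinder about $x_*$, the two domains are then of the form $z<f_j(X)$.

The region $z<f_-$ of the cylinder is connected, and it contains an open set on which the states agree. By analyticity, $u_1=u_2$ and $p_1=p_2$ throughout this region. So (3.1) becomes

$$
S\,\nabla\cdot(A\nabla\zeta)+c\,\zeta=0 .
$$

If $S>0$, then $\zeta=0$ by (E2), since $\zeta$ vanishes on an open set. If $S=0$, then $\partial_zp_1(x_*)=\partial_zp_2(x_*)\ne0$. So $c\neq0$ when the cylinder is small enough, and again $\zeta=0$. In both cases $x_*\in\mathcal C$.

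Since $\Sigma_1$ is connected, $\mathcal C=\Sigma_1$. By symmetry, $\mathcal C=\Sigma_2$. Each $\Omega_j$ is connected, open and closed in $\mathcal P\setminus\mathcal C$, and it contains $\Lambda$. Hence $\Omega_1=\Omega_2$, and analyticity gives $u_1=u_2$ and $p_1=p_2$. ∎

### 4.2. Problem 2: Who jumped in, where and when

We now allow arbitrary forcing, such as divers, wind or moving walls. Away from the insect we therefore assume neither a boundary condition nor any regularity of the boundary.

Let $\Omega_0$ be open and connected. A *motion* of $\Omega_0$ on $[0,T]$ is a $C^1$ solution $(u,p)$ of (2.1) on a relatively open set
$$\mathcal O=\{(x,t):x\in\Omega(t)\}\subset\mathbb R^3\times[0,T],\qquad \Omega(0)=\Omega_0,$$
with the following properties.

- Each particle path $\Phi_t(x_0)$, $x_0\in\Omega_0$, exists in $\mathcal O$ for $0\le t\le T$, and $\Omega(t)=\Phi_t(\Omega_0)$.
- Over $\Gamma_M$, part of the boundary is a $C^2$ graph $z=\eta(X,t)$, with a layer $\Lambda(t)$ of water of fixed thickness beneath it. The functions $u,p$ are $C^1$ up to this graph, and (2.2) holds on it.

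**Theorem 4.3.** *Consider two motions of $\Omega_0$ with the same initial velocity, for example both starting from rest. If $\eta_1=\eta_2$ on $\Gamma_M\times[0,T]$, then*

$$
\Omega_1(t)=\Omega_2(t),\qquad u_1=u_2,\qquad p_1=p_2\qquad\text{for all }t\in[0,T].
$$

In particular, the insect knows the shape of the whole water boundary at every time. It also knows the external load $p-S\kappa$ wherever that is defined. This tells it where, when and how hard each diver pushed on the water. The proof is in Section 6.1.

### 4.3. Problem 3: The height of a choppy wave

If the insect arrives after the waves have formed, it has no initial velocity to start from. The following condition takes its place, and it involves only the measured data.

**Definition 4.4.** A snapshot is *choppy at $X_0$* if, for some $k$ and $\alpha$, we have $(\eta,v)\in C^{k+1,\alpha}\times C^{k,\alpha}$ near $X_0$ and

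$$
\limsup_{X\to X_0}\frac{|F_{e,b}(X)-F_{e,b}(X_0)|}{|X-X_0|}=\infty\qquad\text{for all }|e|=1,\ b\in\mathbb R^2 .
$$

It is *uniformly choppy* of order $k$ on a disc $B\Subset\Gamma_M$ if it has this regularity near $\overline B$ and there is $\beta<1$ with the following property. For every $b_0>0$ there are $c_0,h_0>0$ such that

$$
\sup_{|X-X_0|\le h}|F_{e,b}(X)-F_{e,b}(X_0)|\ge c_0h^\beta \tag{4.1}
$$

for all $X_0\in B$, $|e|=1$, $|b|\le b_0$ and $0<h<h_0$.

For an example, take a smooth state $(\eta,v)$ in the rectangular pool. Add to $v$ any nonzero multiple of

$$
\theta=\sum_{j\ge1}\lambda^{-j(k+\alpha)}\big(\cos(\lambda^j\pi x_1/L)+\cos(\lambda^j\pi x_2/W)\big),
$$

where $\lambda$ is a large integer. Then $\partial_e^k\theta=e_1^kw_1(x_1)+e_2^kw_2(x_2)$. The $w_i$ are Weierstrass functions, which oscillate by at least $ch^\alpha$ on every short interval of length $h$ [6, Ch. 11]. So (4.1) holds with $\beta=\alpha$.

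We say that a state is *determined by its height on $\Gamma_M$* if no other state in the pool has the same snapshot. The competing state may overturn, and it need only satisfy Definition 2.1. Below, $\psi_{m,n}$ and $\lambda_{m,n}^2$ are the normalized Neumann eigenfunctions and eigenvalues of $(0,L)\times(0,W)$.

**Theorem 4.5.** *Let $S\ge0$.*

*(a) In any pool, a state whose snapshot is choppy at a dense set of points of some disc in $\Gamma_M$ is determined by its height on $\Gamma_M$.*

*(b) In the rectangular pool, for each $7/2<s\le\infty$, the states that are determined by their height on every disc form a residual subset of $\mathcal X^s$.*

*(c) In the rectangular pool, let $k\ge2$ and $0<\alpha<\beta<1$, and fix an even $\eta\in C^{k+1,\alpha}(\mathbb T)$ with $\eta>-H$. Let*

$$
v=\sum_{m+n>0}\xi_{m,n}\,\lambda_{m,n}^{-k-1-\beta}\,\psi_{m,n},
$$

*where the $\xi_{m,n}$ are independent standard Gaussians. Almost surely, $(\eta,v)$ is determined by its height on every disc.*

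**Remark 4.6.** The theorem is false for the linearized equations. There $\partial_t^2\eta$ depends on $\eta$ alone, so $v$ can be changed outside $\Gamma_M$ without changing the snapshot. In the nonlinear problem such a change creates a current on $\Gamma_M$, and the ripples reveal that current through (3.2).

The datum $a$ cannot be omitted, since $(\eta,v)|_{\Gamma_M}$ has many extensions.

Some restriction on the state is also needed. If $v=0$ on $\Gamma_M$, then $(\eta,v)$ and $(\eta,-v)$ have the same snapshot. In a general pool, even observing the height everywhere and forever may not suffice. In an annular pool with $S=0$, the steady swirls $u=\pm(-x_2,x_1,0)/|X|^2$ have the same surface $\eta=\mathrm{const}-1/(2g|X|^2)$.

*Proof of Theorem 4.5(a).* Let a second state have the same snapshot. At a point $X_0$ where the snapshot is choppy, Proposition 3.4 applies for small $\rho$ and large $M$, and it forces $Y(X_0)=0$. By continuity, $Y=0$ on a disc. Now apply Theorem 4.1 on that disc. ∎

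Parts (b) and (c) are proved in Section 6.2.

### 4.4. Problem 4: Stability

Fix $k\ge3$. Let $\mathcal K$ be the set of states in the rectangular pool with

$$
\|\eta\|_{C^{k+1,\alpha}(\mathbb T)}+\|v\|_{C^{k,\alpha}(\mathbb T)}\le M,\qquad \eta\ge-H+1/M .
$$

The constant $M$ may be arbitrarily large. For two such states, put

$$
\varepsilon=\|\mathcal M_1-\mathcal M_2\|_{L^\infty(\Gamma_M)},\qquad \varepsilon'=\varepsilon+\|V_1-V_2\|_{L^\infty(\Gamma_M)} .
$$

**Theorem 4.7.** *Let $S\ge0$.*

*(a) There are $C,\mu>0$ such that any two states in $\mathcal K$ with $\varepsilon'<1/2$ satisfy*

$$
\|\eta_1-\eta_2\|_{L^\infty(\mathbb T)}+\|v_1-v_2\|_{L^\infty(\mathbb T)}\le C\,|\log\varepsilon'|^{-\mu}. \tag{4.2}
$$

*(b) Suppose that the first state is uniformly choppy of order $k$ on $B\Subset\Gamma_M$. Then, for every second state in $\mathcal K$ with $\varepsilon<1/2$,*
$$\|V_1-V_2\|_{L^\infty(B)}\le C\varepsilon^\gamma,$$
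*and (4.2) holds with $\varepsilon$ in place of $\varepsilon'$. Here $C,\gamma,\mu>0$ also depend on $B$ and on the constants in (4.1).*

**Remark 4.8.** The logarithm in (a) is unavoidable. Take a nonzero cutoff $\chi$ of Gevrey class 2, supported in the pool away from $\overline{\Gamma_M}$. Let $v_n$ be the even periodic extension of $n^{-k-2}\partial_{x_1}(\chi\sin nx_1)$.

The states $(0,\pm v_n)$ lie in $\mathcal K$ for large $M$. They have the same snapshot, and they differ by an amount of order $n^{-k-1}$. Their velocities on $\Gamma_M$ are integrals of $v_n$ against a kernel that is analytic on the support of $v_n$. Hence $\varepsilon'\le Ce^{-c\sqrt n}$, and (4.2) fails for $\mu>2k+2$.

## 5. Conclusion

Feynman's question has a positive answer for the nonlinear equations of irrotational water waves. An insect that has been in the pool since the water was calm needs only the bumps of the surface to reconstruct everything that the divers did to the water. An insect that arrives later succeeds if it measures the local current once, or if the water is choppy enough for the ripples to reveal that current. The choppiness that seemed to be the obstacle in Feynman's story thus supplies the missing data.

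Our results apply for as long as a classical solution exists, and we make no claim about that lifespan. One uniqueness question remains open. We do not know whether, in a simply connected pool, the height on a patch over a time interval determines *every* wave with unknown initial state. By Theorems 4.1 and 4.5, the waves in a counterexample would have different currents on the patch at every instant, and at no instant could they be choppy on a dense subset of any disc in it.

## 6. Proofs

### 6.1. Proof of Theorem 4.3

*Step 1: the flows agree beneath the insect.* In $\Lambda(t)$ write $u_j=\nabla\phi_j$. Add a function of time to $\phi_j$ so that
$$\partial_t\phi_j+\tfrac12|u_j|^2+gz+p_j=0.$$
Put $w=\phi_1-\phi_2$ and $\bar u=\frac12(u_1+u_2)$. On the graph, $p_1=p_2$ and $N\cdot u_1=N\cdot u_2=\partial_t\eta$. Therefore

$$
\partial_tw+\bar u\cdot\nabla w=0,\qquad N\cdot\nabla w=0,\qquad N\cdot\bar u=\partial_t\eta .
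$$

It follows that the trace $\omega(X,t)=w(X,\eta(X,t),t)$ solves the transport equation

$$
\partial_t\omega+\bar V\cdot\nabla\omega=0\quad\text{in }\Gamma_M\times[0,T],
$$

whose coefficient $\bar V$ is $C^1$.

Let $I$ be the set of times at which $u_1=u_2$ in $\Lambda(t)$. It is closed and contains $0$. If $t_0\in I$, then $\omega(\cdot,t_0)$ is constant on $\Gamma_M$. By the method of characteristics, $\omega(\cdot,t)$ is constant on a smaller disc for all $t$ near $t_0$. Together with $N\cdot\nabla w=0$, this gives $\nabla w=0$ on the graph over that disc. Lemma 3.1 then gives $t\in I$. So $I$ is also open, and $I=[0,T]$.

*Step 2: the flow maps are analytic.* Each particle path is a compact subset of $\mathcal O$. Hence $u(\cdot,t)$ is harmonic and uniformly bounded on balls of a fixed radius along the path. It therefore extends holomorphically to complex balls of a fixed radius, continuously in $t$. By holomorphic dependence on the initial point, $\Phi_t$ is real analytic on $\Omega_0$.

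*Step 3: the flow maps agree.* Let $t_*$ be the supremum of the times $t$ such that $\Phi^1_\tau=\Phi^2_\tau$ for all $\tau\le t$. By continuity, $\Phi^1_{t_*}=\Phi^2_{t_*}$.

Suppose that $t_*<T$, and choose a ball compactly contained in $\Lambda(t_*)$. The particles that lie in this ball at time $t_*$ come from a nonempty open subset of $\Omega_0$. For a short time afterwards they remain in $\Lambda(t)$. By Step 1, they solve the same ordinary differential equation there in both motions. So $\Phi^1_t=\Phi^2_t$ on that open subset, and hence on all of $\Omega_0$ by Step 2. This contradicts the definition of $t_*$.

Thus the flow maps agree on $[0,T]$, and so do the domains and the velocities. By (2.1), $\nabla p_1=\nabla p_2$. Since $\Omega(t)$ is connected and the pressures agree on the graph, $p_1=p_2$. ∎

### 6.2. Proof of Theorem 4.5(b) and (c)

*Proof of (b).* Let $X_0$ be a rational point of $(0,L)\times(0,W)$ and let $n\in\mathbb N$. Let $E(X_0,n)$ be the set of states in $\mathcal X^s$ for which there is a second state such that:

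- the snapshots agree on $B(X_0,1/n)$;
- both states contain the layer of thickness $1/n$ over this disc, and $|u_j|+|p_j|\le n$ in it;
- $|Y(X_0)|\ge1/n$.

If a state is not determined by its height on some disc, then $Y\not\equiv0$ on that disc by Theorem 4.1. So the state belongs to one of these countably many sets. It suffices to show that each $E=E(X_0,n)$ is nowhere dense.

Suppose not. Then there are a finite $\sigma>7/2$, equal to $s$ if $s<\infty$, and a ball $\mathcal B$ for the $H^{\sigma+1/2}\times H^{\sigma-1}$ norm, such that every smooth element of $\mathcal B$ lies in the closure of $E$. We may take the center $(\eta,v)$ of $\mathcal B$ to be smooth.

Let $k\ge1$ be the integer with $k<\sigma-2\le k+1$. By Sobolev embedding, $\mathcal B$ is bounded in $C^{k+1,\alpha}\times C^{k,\alpha}$ for some $\alpha>0$. By Proposition 3.4, there is a constant $C$ such that each element of $E\cap\mathcal B$ satisfies

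$$
|F_{e,b}(X)-F_{e,b}(X_0)|\le C|X-X_0|\quad\text{on }B(X_0,1/(2n))
$$

for some $|e|=1$ and $|b|\le n$. The set of such pairs $(e,b)$ is compact. So this property passes to limits, and it holds for every smooth element of $\mathcal B$.

Apply it to $(\eta,v+\theta)$. We obtain a constant $C'$ such that

$$
\min_{|e|=1}|\nabla\partial_e^k\theta(X_0)|\le C' \tag{6.1}
$$

for every smooth, even, mean-zero $\theta$ that is small enough in $H^{\sigma-1}$.

We now contradict (6.1). Let $\Pi=x_1^{k+1}+x_2^{k+1}$, and let $\chi\in C_c^\infty(\mathbb R^2)$ equal $1$ near $0$. For $\tau>0$ and large $J$, set

$$
\theta_J(X)=\frac\tau J\sum_{j=J+1}^{2J}2^{-j(k+1)}(\chi\Pi)\big(2^j(X-X_0)\big).
$$

Extend $\theta_J$ evenly and periodically, and subtract its mean. The derivatives of order $k+2$ of the $i$-th and $j$-th summands have $L^2$ inner product $O(2^{-|i-j|})$. Hence $\|\theta_J\|_{H^{k+2}}\le C\tau J^{-1/2}$, which tends to zero. Recall that $\sigma-1\le k+2$. On the other hand,

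$$
|\nabla\partial_e^k\theta_J(X_0)|=\tau\,(k+1)!\,(e_1^{2k}+e_2^{2k})^{1/2}\ge \tau\,2^{-k/2}
$$

for every unit vector $e$. Choosing first $\tau$ and then $J$ large contradicts (6.1). ∎

*Proof of (c).* By Kolmogorov's continuity criterion, $v\in C^{k,\alpha}$ almost surely. By part (a), it suffices to show that the snapshot is almost surely choppy at each fixed $X_0\in(0,L)\times(0,W)$.

If it is not, then for some $n$ the following event $E_n$ occurs: $\|v\|_{C^k}\le n$, and there are $|e|=1$ and $|b|\le n$ with
$$|F_{e,b}(X)-F_{e,b}(X_0)|\le n|X-X_0|\quad\text{on }\mathbb R^2.$$

Fix an integer $J$ with $J(1-\beta)>3$. Choose nonzero real radial Schwartz functions $\varphi_1,\dots,\varphi_J$ whose Fourier transforms are supported in disjoint annuli away from $0$. Put

$$
Z_j(e,b)=\int F_{e,b}(X_0+hX)\,\varphi_j(X)\,dX .
$$

Take an $h$-net of the set $\{|e|=1,\ |b|\le n\}$ with $O(h^{-3})$ points. On $E_n$, the function $F_{e,b}$ is uniformly Lipschitz in $(e,b)$. Since $\int\varphi_j=0$, some point of the net then satisfies $|Z_j|\le C_nh$ for all $j$.

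For fixed $(e,b)$, the $Z_j$ are independent Gaussian variables, because they involve disjoint sets of the $\xi_{m,n}$. We estimate their variances. By the method of images, the covariance of $v$ is a translation invariant kernel plus three reflected copies.

Since $X_0$ is an interior point, Poisson summation shows that the reflected copies contribute $O(h^l)$ to the variance of $Z_j$, for every $l$. The invariant kernel contributes a Riemann sum, which is asymptotic, uniformly in $e$, to a positive constant times

$$
h^{2\beta}\int|e\cdot\xi|^{2k}\,|\xi|^{-2k-2-2\beta}\,|\hat\varphi_j(\xi)|^2\,d\xi .
$$

This integral is positive and independent of $e$. So each variance is at least $ch^{2\beta}$ for small $h$, and
$$\mathbb P(E_n)\le Ch^{-3+J(1-\beta)}.$$
Letting $h\to0$ gives $\mathbb P(E_n)=0$. ∎

### 6.3. Proof of Theorem 4.7

On $\mathcal K$, Schauder estimates bound $u$ in $C^{k,\alpha}$ and $p$ in $C^{2,\alpha}$. We may assume that the data error is small. The exponents $\gamma,\mu>0$ may decrease from line to line.

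*Proof of (a).* By interpolation, the differences of $\eta$, $v$ and $V$ are $O(\varepsilon'^\gamma)$ in $C^3(\Gamma_M)$.

The surface values of $u,\nabla u,p,\nabla p$ are smooth functions of $a$ and of the derivatives of $\eta,v,V$ of order at most three. Indeed:

- $u=(V,v+V\cdot\nabla\eta)$ on the surface;
- $\nabla u$ is symmetric and trace-free, so it is fixed by the tangential derivatives of $u$;
- $p=S\kappa$ fixes $p$ and its tangential derivatives;
- (2.3) fixes $N\cdot\nabla p$.

These four quantities are uniformly Lipschitz in $z$. So their differences are also $O(\varepsilon'^\gamma)$ on the lower graph $z=\eta_-=\min(\eta_1,\eta_2)$ over $\Gamma_M$.

Choose $\rho$ so that $B(0,\rho)$ contains a period cell and $\Gamma_M$. Let
$$D=\{|X|<2\rho,\ -H<z<\eta_-(X)\}.$$
This is a Lipschitz domain, with constants that are uniform on $\mathcal K$. The functions

$$
\phi_1-\phi_2\qquad\text{and}\qquad p_1-p_2+\tfrac12\big(|u_1|^2-|u_2|^2\big)
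$$

are harmonic in $D$. After subtracting a constant from the first, both are bounded in $C^2$, and both have Cauchy data of size $O(\varepsilon'^\gamma)$ over $\Gamma_M$. By (E1) and interpolation,

$$
\sup_D\big(|u_1-u_2|+|p_1-p_2|\big)\le C|\log\varepsilon'|^{-\mu}. \tag{6.2}
$$

So the right side of (3.1), with $\zeta=\eta_1-\eta_2$, is $O(|\log\varepsilon'|^{-\mu})$.

If $S>0$, then (E2) and the bound $|\zeta|\le\varepsilon'$ on $\Gamma_M$ give $\|\zeta\|_{L^2(\mathbb T)}\le C|\log\varepsilon'|^{-\mu}$.

If $S=0$, the function $p/(\eta-z)$ is continuous and positive on the closed fluid domain, by Section 2.1. The set $\mathcal K$ is compact in $C^{k+1,\alpha/2}\times C^{k,\alpha/2}$, so $p\ge c_1(\eta-z)$ with a uniform constant $c_1>0$. Hence $c\le-c_1$ in (3.1), and the same bound on $\zeta$ follows.

Interpolation gives $\|\zeta\|_{C^1}\le C|\log\varepsilon'|^{-\mu}$. Since $v_j=N_j\cdot u_j|_{z=\eta_j}$, this bound and (6.2) prove (4.2). ∎

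*Proof of (b).* We derive (3.2) with an error term. Put $y=z-\eta_j(X)$ and $P_j(X,y)=p_j(X,\eta_j+y)$ on the strip $\mathbb T\times(-1/M,0)$. The Laplacian and the operator $N_j\cdot\nabla$ become

$$
\begin{aligned}
\Delta_j&=\Delta_X-2\nabla\eta_j\cdot\nabla_X\partial_y+(1+|\nabla\eta_j|^2)\partial_y^2-(\Delta\eta_j)\partial_y,\\
\mathcal N_j&=(1+|\nabla\eta_j|^2)\partial_y-\nabla\eta_j\cdot\nabla_X .
\end{aligned}
$$

The functions $f_j=\Delta_jP_j$, which equal $-|\nabla u_j|^2$ in the new coordinates, are bounded in $C^{k-1,\alpha}$. The difference $Q=P_1-P_2$ solves

$$
\Delta_1Q=f_1-f_2+(\Delta_2-\Delta_1)P_2,\qquad Q|_{y=0}=S(\kappa_1-\kappa_2).
$$

Let $\chi\in C_c^\infty(\Gamma_M)$ equal $1$ near $\overline B$. Let $Q'$ solve the following problem on the strip:

$$
\Delta_1Q'=\chi(\Delta_2-\Delta_1)P_2,\qquad Q'|_{y=0}=\chi S(\kappa_1-\kappa_2),\qquad Q'|_{y=-1/M}=0 .
$$

Since $k\ge3$, interpolation gives $\|\eta_1-\eta_2\|_{C^{4,\alpha/2}(\Gamma_M)}\le C\varepsilon^\gamma$. Hence $\|Q'\|_{C^{2,\alpha/2}}\le C\varepsilon^\gamma$.

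Over the set where $\chi=1$, the remainder $Q''=Q-Q'$ vanishes at $y=0$ and solves $\Delta_1Q''=f_1-f_2$. So it is bounded in $C^{k+1,\alpha}$ up to $y=0$ over a neighborhood of $\overline B$.

Now subtract the two identities (2.3). In the coefficients, replace $(\eta_2,v_2)$ by $(\eta_1,v_1)$, at a cost of $O(\varepsilon^\gamma)$. Near $\overline B$ this gives

$$
Y\cdot\nabla v_1+\nabla^2\eta_1(\bar V,Y)=R+r,\qquad R=\tfrac12\mathcal N_1Q''|_{y=0},\qquad \|r\|_{L^\infty}\le C\varepsilon^\gamma .
$$

Here $R$ is bounded in $C^{k,\alpha}$, and the left side is bounded in $C^{k-1,\alpha}$. So $r$ is bounded in $C^{k-1,\alpha}$, and interpolation gives $\|r\|_{C^{k-1}}\le C\varepsilon^\gamma$.

For $X_0\in B$ and small $h$, Lemma 3.3 and (4.1) now yield

$$
c_0h^\beta\,|Y(X_0)|\le C(h+\varepsilon^\gamma).
$$

Taking $h=\varepsilon^\gamma$ gives $\|Y\|_{L^\infty(B)}\le C\varepsilon^{\gamma(1-\beta)}$. Part (a), with $B$ in place of $\Gamma_M$, completes the proof. ∎

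## References

[1] T. Alazard, P. Baldi and D. Han-Kwan, *Control of water waves*, J. Eur. Math. Soc. 20 (2018).

[2] T. Alazard, N. Burq and C. Zuily, *On the water-wave equations with surface tension*, Duke Math. J. 158 (2011).

[3] T. Alazard, N. Burq and C. Zuily, *Cauchy theory for the gravity water waves system with non-localized initial data*, Ann. Inst. H. Poincaré C 33 (2016).

[4] G. Alessandrini, L. Rondi, E. Rosset and S. Vessella, *The stability for the Cauchy problem for elliptic equations*, Inverse Problems 25 (2009), 123004.

[5] A. Constantin, *On the recovery of solitary wave profiles from pressure measurements*, J. Fluid Mech. 699 (2012).

[6] K. Falconer, *Fractal Geometry*, Wiley.

[7] M. A. Fontelos, R. Lecaros, J. C. López and J. H. Ortega, *Bottom detection through surface measurements on water waves*, SIAM J. Control Optim. 55 (2017).

[8] A. V. Gavrilov, *A steady Euler flow with compact support*, Geom. Funct. Anal. 29 (2019).

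[9] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer.

[10] F. John, *Two-dimensional potential flows with a free boundary*, Comm. Pure Appl. Math. 6 (1953).

[11] C. E. Kenig, G. Ponce and L. Vega, *Uniqueness properties of solutions to the Benjamin–Ono equation and related models*, J. Funct. Anal. 278 (2020).

[12] A. Kirkeby, *Feynman's inverse problem*, arXiv:2310.15589.

[13] A. Kirkeby, *Unique continuation for water waves and dispersive multiplier equations*, arXiv:2401.14778.

[14] Y. Kurylev, M. Lassas and G. Uhlmann, *Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations*, Invent. Math. 212 (2018).

[15] N. Lamsahel and L. Rosier, *Uniqueness and stability in bottom detection through surface measurements of water waves*, arXiv:2601.17639.

[16] D. Lannes, *The Water Waves Problem*, American Mathematical Society, 2013.

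[17] K. Oliveras, V. Vasan, B. Deconinck and D. Henderson, *Recovering the water-wave profile from pressure measurements*, SIAM J. Appl. Math. 72 (2012).

[18] B. K. Smeltzer, E. Æsøy, A. Ådnøy and S. Å. Ellingsen, *An improved method for determining near-surface currents from wave dispersion measurements*, J. Geophys. Res. Oceans 124 (2019).

[19] R. H. Stewart and J. W. Joy, *HF radio measurements of surface currents*, Deep-Sea Res. 21 (1974).

[20] H. Zhu, *Control of three dimensional water waves*, Arch. Ration. Mech. Anal. 236 (2020).
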